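\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Sr}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Characterising the autonomous equations that generate\\ polynomial Kummer-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hesketh showed that every holomorphic equation $\rho'=f(\rho)$ is locally the scalar reduction of a Kummer-type Hamiltonian, and asked which such Hamiltonians have rational or polynomial mode equations.
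We answer this question for positive weights and determine which $f$ occur.
Every algebraic $f$ is generated by a polynomial, Liouville integrable Hamiltonian in the original independent variable; the earlier polynomial construction required a rational $f$ and a reparameterisation.
A transcendental $f$ admits rational mode equations exactly when it satisfies a first-order equation of genus zero.
For generic intermodal constants, it admits polynomial mode equations exactly when it comes from a regular vector field on the reduced surface $st=r(\rho)$.
We deduce explicit criteria for log-augmented equations, and show that the modular $\lambda$ equation has no rational realisation with any number of modes.
\end{abstract}

\section{Introduction}

In resonant wave mixing, the Manley--Rowe relations leave a single modal power free to evolve \cite{ABDP}. Kummer developed the corresponding reduction for Hamiltonians with one resonant term \cite{Kummer}, and Odzijewicz and Wawreniuk extended it to coefficients depending arbitrarily on the powers \cite{OW}. Hesketh recently reversed the reduction \cite{H}. Starting from any holomorphic equation $\rho'=f(\rho)$, he constructed Kummer-type Hamiltonians whose powers obey it on the zero energy level.

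The mode equations obtained in this way usually contain the same special functions as $f$, whereas coupled-mode models are usually polynomial. Two routes to polynomial equations are given in \cite{H}. A rational $f$ yields rational mode equations, which become polynomial after a change of the independent variable. In addition, several \emph{log-augmented} examples, including a symmetric Lotka--Volterra system, are polynomial although $f$ contains a logarithm. The discussion in \cite{H} leaves open the characterisation of all Hamiltonians with rational or polynomial mode equations. Related work integrates polynomial Kummer Hamiltonians in hyperelliptic functions \cite{Hhyp} and realises Baker--Akhiezer functions in systems with many interaction terms \cite{HBA}, which are different problems from the one treated here.

The closest algebraic precedent comes from control theory. Forsman showed that a scalar algebraic differential equation is the output equation of a rational system exactly when its hypersurface is unirational \cite{Forsman}; see \cite{PP,FPS} for equations with inputs. Our criterion for rational mode equations adapts that idea to the base field $\C(\rho)$. Polynomial mode equations need more, because the phase space and the output are prescribed, poles are forbidden, and the vector field must be Hamiltonian along a hypersurface. The reduced phase spaces are Danielewski surfaces, whose vector fields are well understood in the smooth case \cite{LR}. The main step below is to lift such a field to a polynomial Kummer-type system in all the modes.

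\subsection{Our contribution}

We keep the canonical variables fixed, and also the independent variable unless a reparameterisation is stated.

First, we characterise the Kummer-type Hamiltonians whose mode equations are rational, polynomial, or polynomial after reparameterisation (Theorem~\ref{thm:ham}). When the energy level is transcendental, the resulting systems satisfy one algebraic identity, which makes them of Kummer type through every generic point of phase space (Theorem~\ref{thm:frob}).

Second, we determine the generating equations. Every algebraic equation has a polynomial realisation, for all weights and intermodal constants, which is induced by a polynomial Hamiltonian (Theorem~\ref{thm:alg}). For transcendental equations we give necessary and sufficient conditions for a rational realisation (Theorem~\ref{thm:rat}), for a polynomial realisation with generic intermodal constants (Theorem~\ref{thm:poly}), and for a polynomial realisation up to a polynomial factor in $f$ (Theorem~\ref{thm:places}). Up to translation of $\rho$, one mode pair always suffices.

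Third, we apply these results to the examples and families of \cite{H}. The equation $\rho'^2=R_1+R_2\log^mR_3$, with $R_1R_2\ne0$ and $R_3$ nonconstant, has no rational realisation if $|m|\ge3$. For $m=1,2$, polynomial realisations are decided by explicit conditions on the coefficients. The inverse spherical Bessel equation has rational realisations but no polynomial one, and the modular $\lambda$ equation has neither.

\subsection{Organisation of the paper}

Section~\ref{sec:general} fixes the setting and Section~\ref{sec:ham} characterises the Hamiltonians. Sections~\ref{sec:alg} and~\ref{sec:trans} treat algebraic and transcendental generating equations. Section~\ref{sec:log} classifies log-augmented equations, and Section~\ref{sec:special} considers the two special-function examples.

\section{The general Hamiltonian system}
\label{sec:general}

Let $(u_j,v_j)$, $j=1,\dots,N$, be complex canonical pairs with powers $x_j=u_jv_j$. The weights $\beta_j$ are positive integers, as in all examples of \cite{H}. Put $|\beta|=\sum_j\beta_j$, $\delta=\gcd(\beta_1,\dots,\beta_N)$ and $\alpha=\beta/\delta$. In multi-index notation, let
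\[
s=u^\alpha,\qquad t=v^\alpha,\qquad U=s^\delta,\qquad V=t^\delta,\qquad \rho=-\frac1{|\beta|}\sum_jx_j .
\]
A \emph{Kummer-type Hamiltonian} and its equations are
\begin{equation}\label{eq:H}
H=P(x)(U+V)-Q(x),\qquad u_j'=\partial_{v_j}H,\qquad v_j'=-\partial_{u_j}H,
\end{equation}
with $P,Q$ holomorphic. A prime denotes $d/dz$, a dot denotes $d/d\rho$, and $\partial_j=\partial/\partial x_j$. We work near a \emph{regular point} $\bp$, meaning that
\[
H=0,\qquad x_1\cdots x_N\,P\,(U-V)\ne0\qquad\text{at }\bp .
\]
Write $x^0=x(\bp)$ and let $\Sigma$ be the germ of $\{H=0\}$ at $\bp$.

The functions $C_j=\beta_Nx_j-\beta_jx_N$, $j<N$, commute with all functions of $x,s,t$. Their flows form the action $(u_j,v_j)\mapsto(\lambda_ju_j,\lambda_j^{-1}v_j)$ of the connected torus $T=\{\lambda\in(\C^*)^N:\lambda^\alpha=1\}$. Each solution therefore has its powers on a \emph{power line} $x=\gamma-\beta\rho$, where $\sum_j\gamma_j=0$. On this line
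\begin{equation}\label{eq:r}
st=r(\rho),\qquad r(\rho)=\prod_j(\gamma_j-\beta_j\rho)^{\alpha_j}.
\end{equation}
The line is \emph{generic} if the roots $c_j=\gamma_j/\beta_j$ are distinct. A choice of power line includes the choice of $N$ and $\beta$.

The next lemma restates the total-phase formulation of \cite{H} in a form suited to algebra.

\begin{lemma}[Graph form]\label{lem:graph}
The level $\Sigma$ is a graph $s=\sigma(x)$. With $\tau=x^\alpha/\sigma$ and $F=P(\sigma^\delta-\tau^\delta)$, we have $dH=\delta F\,d\log(s/\sigma)$ at the points of $\Sigma$, and there
\begin{equation}\label{eq:modes}
u_j'=-\delta u_jF\,\partial_j\log\sigma,\qquad
v_j'=-\delta v_jF\,\partial_j\log\tau,\qquad
x_j'=-\beta_jF,\qquad \rho'=F .
\end{equation}
Conversely, every pair of holomorphic germs $\sigma,F$ at $x^0\in(\C^*)^N$ with $\sigma F(\sigma^\delta-\tau^\delta)\ne0$ at $x^0$ arises in this way.
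\end{lemma}

\begin{proof}
As a function of $(x,s)$, the Hamiltonian is $P(s^\delta+x^\beta s^{-\delta})-Q$, so $s\,\partial_sH=\delta P(U-V)\ne0$. The implicit function theorem gives $\sigma$ and the formula for $dH$, from which \eqref{eq:modes} follows. For the converse take $P=F/(\sigma^\delta-\tau^\delta)$ and $Q=P(\sigma^\delta+\tau^\delta)$.
\end{proof}

The inequality $\sigma^\delta\ne\tau^\delta$ at $x^0$ can be arranged by multiplying $\sigma$ by a constant. This affects none of the criteria below, and we do so without comment in Section~\ref{sec:trans}.

\begin{definition}
The mode equations of $H$ are \emph{polynomial} if they agree on $\Sigma$ with a polynomial vector field on $\C^{2N}$. They are \emph{rational} if they agree on $\Sigma$ with a rational vector field whose denominators do not vanish at $\bp$.

Let $f\not\equiv0$ be holomorphic on a disc. A \emph{polynomial} or \emph{rational realisation} of $f$ on a power line is a Hamiltonian \eqref{eq:H} with such mode equations, for which $x^0=\gamma-\beta\rho_0$ with $\rho_0$ in the disc and $F(\gamma-\beta\rho)=f(\rho)$ near $\rho_0$.
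\end{definition}

The following observation explains why the variables must be fixed. It also answers, for power-preserving local transformations, the equivalence question raised in \cite{H}.

\begin{proposition}[Local equivalence]\label{prop:equiv}
Consider two Hamiltonians \eqref{eq:H} with the same $\beta$ and $x^0$, and data $(\sigma,F)$ and $(\tilde\sigma,\tilde F)$. Their zero-level systems are related by a local canonical transformation preserving every $x_j$ if and only if $F=\tilde F$. If reparameterisation is also allowed, they are always related.
\end{proposition}

\begin{proof}
Necessity follows from $x_j'=-\beta_jF$. Conversely, solve $\sum_j\alpha_j\partial_jS=\log(\tilde\sigma/\sigma)$ for $S(x)$ and apply $(u_j,v_j)\mapsto(u_je^{\partial_jS},v_je^{-\partial_jS})$. This preserves $\sum du_j\wedge dv_j=\sum d\log u_j\wedge dx_j$ and pulls $s/\tilde\sigma$ back to $s/\sigma$. An element of $T$ matches the base points. By Lemma~\ref{lem:graph}, the two vector fields then differ by the factor $\tilde F/F$.
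\end{proof}

\section{Hamiltonians with rational or polynomial mode equations}
\label{sec:ham}

Let $\A=\C[x,\sigma,\tau]$, a ring of holomorphic germs at $x^0$. Let $\A_0$ consist of the quotients of its elements with denominator nonzero at $x^0$. Both rings are determined by the chosen root $\sigma$ of
\begin{equation}\label{eq:QP}
\sigma^\delta+x^\beta\sigma^{-\delta}=Q/P .
\end{equation}

\begin{theorem}[Characterisation of the Hamiltonians]\label{thm:ham}
Let $H$ be a Kummer-type Hamiltonian at a regular point.
\begin{enumerate}
\item[(i)] Its mode equations are rational if and only if $F$ and all $\partial_j\sigma$ lie in $\A_0$.
\item[(ii)] They are polynomial if and only if, for every $j$,
\begin{equation}\label{eq:crit}
F\,\partial_j\log\sigma\in\A+\frac{\tau}{x_j}\A,\qquad
F\,\partial_j\log\tau\in\A+\frac{\sigma}{x_j}\A .
\end{equation}
In that case $F\in\A$, and each derivation $F\partial_j$ maps $\A$ into itself.
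\item[(iii)] They become polynomial after a reparameterisation $dz/d\xi=g(x)$, with $g$ holomorphic and nonzero at $x^0$, if and only if all $\partial_j\sigma$ lie in $\A_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For sufficiency, write the coefficients in \eqref{eq:modes} as rational functions of $x,\sigma$ and replace $\sigma$ by $s$. For necessity, choose $n\in\Z^N$ with $n\cdot\alpha=1$. The formulas
\[
u_j=u_j(\bp)\bigl(\sigma(x)/\sigma(x^0)\bigr)^{n_j},\qquad v_j=x_j/u_j
\]
define a map into $\Sigma$ that sends $x^0$ to $\bp$ and has components in $\A_0$. Substituting it into the rational expressions for $\rho'$ and $u_j'/u_j$ shows that $F$ and $F\partial_j\log\sigma$ lie in $\A_0$. Since $F$ and $\sigma$ are units of $\A_0$, the claim follows.

(ii) The expressions $u_jt/x_j=t/v_j$ and $v_js/x_j=s/u_j$ are monomials, so \eqref{eq:crit} is sufficient.

Conversely, suppose that $u_j'$ agrees on $\Sigma$ with a polynomial, and decompose that polynomial according to the characters of $T$. Elements of $T$ near the identity preserve the level and, by \eqref{eq:modes}, multiply $u_j'$ by $\lambda_j$. Distinct characters of a connected torus are linearly independent on every neighbourhood of the identity. Hence all components except the one with character $\lambda_j$ vanish on $\Sigma$ and may be discarded.

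A monomial $u^av^b$ has this character exactly when $a-b=\varepsilon_j+n\alpha$, where $n\in\Z$ and $\varepsilon_j$ is the $j$th unit vector. It equals $u_jx^bs^n$ if $n\ge0$, and $u_jx^at^{|n|}/x_j$ if $n<0$. Dividing by $u_j$ gives the first condition in \eqref{eq:crit}, and the second follows in the same way from $v_j'$.

Adding the two conditions and multiplying by $x_j$ gives $\alpha_jF\in\A$. Multiplying them by $\sigma$ and $\tau$ respectively gives $F\partial_j\sigma,F\partial_j\tau\in\A$, because $\sigma\tau/x_j=x^\alpha/x_j$ is a monomial.

(iii) The reparameterisation replaces $F$ by $gF$ and preserves $\sigma$, so necessity follows from (i). For sufficiency, choose $g$ so that $gF\in\A$ is a common denominator, nonzero at $x^0$, of all the $\partial_j\log\sigma$ and $\partial_j\log\tau$. Then (ii) applies.
\end{proof}

When $Q/P$ is transcendental, the selected level controls the whole phase space. For a rational vector field $X$ on $\C^{2N}$, put $\omega_X=\sum_j\bigl(X(u_j)\,dv_j-X(v_j)\,du_j\bigr)$ and consider the conditions
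\begin{equation}\label{eq:frob}
X\text{ is $T$-invariant},\qquad X(C_j)=0\ \ (j<N),\qquad X(\rho)\not\equiv0,\qquad \omega_X\wedge d\omega_X=0 .
\end{equation}

\begin{theorem}[Recognition from the mode equations]\label{thm:frob}
If $H$ has rational mode equations and $Q/P$ is transcendental over $\C(x)$, then the rational field $X$ representing them is unique and satisfies \eqref{eq:frob}. Conversely, let $X$ satisfy \eqref{eq:frob}. Then every point outside an algebraic hypersurface is a regular point of a Kummer-type Hamiltonian whose mode equations are represented by $X$.
\end{theorem}

\begin{proof}
By \eqref{eq:QP}, $\sigma$ is transcendental over $\C(x)$. If a polynomial vanishes on $\Sigma$, so does each of its character components. Such a component is a Laurent monomial times a polynomial in $x,s$, and must therefore be zero. Thus $\Sigma$ is Zariski dense. It follows that $X$ is unique and equals the field constructed in the proof of Theorem~\ref{thm:ham}(i), which satisfies the first three conditions. Near $\bp$ we can write $\omega_X=dH+H\eta$ with $\eta$ a holomorphic one-form. Hence $\omega_X\wedge d\omega_X$ vanishes at the points of $\Sigma$, and by density everywhere.

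Conversely, $\tilde F=X(\rho)$ and $A_j=-X(u_j)/u_j$ are $T$-invariant rational functions, hence rational functions of $x,s$. Conservation of the $C_j$ gives $X(x_j)=-\beta_j\tilde F$, and therefore
\[
\omega_X=\delta\tilde F\,\frac{ds}{s}-\sum_jA_j\,dx_j .
\]
Take a point where these coefficients are regular and $x_1\cdots x_N\tilde F(U-V)\ne0$. By the Frobenius theorem, an integral hypersurface $s=\sigma(x)$ passes through it. On this hypersurface $A_j=\delta\tilde F\partial_j\log\sigma$. Lemma~\ref{lem:graph}, with $F=\tilde F(x,\sigma)$, supplies the Hamiltonian.
\end{proof}

\section{Algebraic generating equations and polynomial Hamiltonians}
\label{sec:alg}

A standard way to make an equation polynomial is to adjoin reciprocals of denominators as new unknowns \cite{Kerner}. No new unknown is available here, but the mode product $U$ can carry the reciprocals and the algebraic extension together.

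\begin{theorem}[Algebraic generating equations]\label{thm:alg}
Let $f\not\equiv0$ be algebraic over $\C(\rho)$. There are a polynomial $\mathcal H(\rho,U)$ and a nonzero $y\in\C(\rho,f)$ with the following properties for all $N$ and $\beta$.
\begin{enumerate}
\item[(i)] The polynomial Hamiltonian $\mathcal H$ is Liouville integrable on $\C^{2N}$, with integrals $\mathcal H,C_1,\dots,C_{N-1}$.
\item[(ii)] It vanishes on the graph $U=y(\rho)$, where its solutions are
\begin{equation}\label{eq:algsol}
\rho'=f(\rho),\qquad u_j=\kappa_j\,y(\rho)^{1/|\beta|},\qquad v_j=\frac{\gamma_j-\beta_j\rho}{u_j},\qquad\prod_j\kappa_j^{\beta_j}=1 .
\end{equation}
\item[(iii)] On this graph its equations are locally those of a Kummer-type Hamiltonian. They give a polynomial realisation of $f$ on every power line.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a nonzero $q\in\C[\rho]$ such that $\eta=qf$ is integral over $\C[\rho]$. Let $M(\rho,Y)=Y^n+a_1Y^{n-1}+\dots+a_n$ be its minimal polynomial. Let $p$ be $q$ times the discriminant of $M$, so that $qM_Y(\rho,\eta)$ divides $p$ in $\C[\rho,\eta]$. Put $y=1/(p\eta)$. The ring $\C[\rho,y]$ contains, in turn,
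\[
\eta^{-1}=py,\qquad \eta=-a_1-a_2\eta^{-1}-\dots-a_n\eta^{1-n},\qquad p^{-1}=y\eta .
\]
Hence $\eta$, $q$, $f$ and $M_Y(\rho,\eta)$ are units of this ring. The polynomial $G(\rho,Y)=(pY)^nM(\rho,1/(pY))$ satisfies
\[
G(\rho,y)=0,\qquad yG_Y(\rho,y)=-\eta^{1-n}M_Y(\rho,\eta).
\]
The last expression is a unit, so there is a polynomial $E(\rho,Y)$ with $E(\rho,y)\,yG_Y(\rho,y)=f$. Set $\mathcal H=E(\rho,U)G(\rho,U)$. At points of the graph,
\[
d\mathcal H=f(\rho)\,d\log\bigl(U/y(\rho)\bigr).
\]
This is the differential in Lemma~\ref{lem:graph} for $\sigma^\delta=y(\rho(x))$ and $F=f(\rho(x))$. Since $\partial_j\rho=-1/|\beta|$, equations \eqref{eq:modes} integrate to \eqref{eq:algsol}. The $C_j$ commute with $\mathcal H$, with each other and with $\rho$, while $\{\rho,\mathcal H\}\not\equiv0$. The $N$ integrals are therefore independent.

It remains to find a regular point above each power line. If $U=V$ held identically there, then $y^2=r^\delta$. But $1/y$ is integral over $\C[\rho]$ and $r^{-\delta}$ is not. So a general $\rho_0$ gives a regular point.
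\end{proof}

For $f=A/B$ with polynomials $A,B$, the same computation of $d\mathcal H$ shows that one may take
\begin{equation}\label{eq:ratH}
\mathcal H=A(\rho)\,U\,\bigl(B(\rho)U-1\bigr),\qquad y=1/B .
\end{equation}
Thus all the extended Lambert--$W$-type inverse functions of \cite{H} occur in polynomial Hamiltonian systems without a change of parameter. For example, $\mathcal H=u^2v-u^3v+u^4v^2$ has solutions with $-uv=W(e^z)$ on the component $(1-uv)u=1$ of its zero level.

\section{Transcendental generating equations}
\label{sec:trans}

Put $k=\C(\rho)$, and assume throughout this section that $f$ is transcendental over $k$. Functions of $\rho$ are meromorphic on a disc, which we shrink when necessary. Define
\[
K_f=k(f,\dot f,\ddot f,\dots),\qquad D=f\,\frac{d}{d\rho}.
\]
The derivation $D$ represents $d/dz$ along solutions. We use two classical results \cite{Stich,GS}. By L\"uroth's theorem, a field lying between $k$ and $k(w)$ is generated over $k$ by one element. By Tsen's theorem, an absolutely irreducible curve of genus zero over $k$ has function field $k(y)$.

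\subsection{Rational realisations}

\begin{theorem}\label{thm:rat}
On any given power line, the following are equivalent.
\begin{enumerate}
\item[(i)] The function $f$ has a rational realisation.
\item[(ii)] $K_f=k(y)$ for some $y$.
\item[(iii)] The functions $f,\dot f$ are algebraically dependent over $k$, and their irreducible relation defines an absolutely irreducible curve of genus zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and put $w(\rho)=\sigma(\gamma-\beta\rho)$. By Theorem~\ref{thm:ham}(i), both $f$ and $\dot w=-\sum_j\beta_j\partial_j\sigma$ lie in $k(w)$. Hence $K_f\subset k(w)$, and L\"uroth's theorem gives (ii).

If (ii) holds, then $f,\dot y\in k(y)$. The pair $\sigma=y(\rho(x))$, $F=f(\rho(x))$ satisfies Theorem~\ref{thm:ham}(i) at a general point of the line.

Finally, if $f,\dot f$ are dependent, differentiating their irreducible relation shows that $\ddot f\in k(f,\dot f)$. Then $K_f$ is the function field of that curve, so (ii) and (iii) are equivalent by Tsen's theorem.
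\end{proof}

\subsection{Polynomial realisations}

For nonzero $g\in k$, let $\pi_g$ be the monic squarefree polynomial vanishing exactly at the finite zeros and poles of $g$. Let $r$ be any nonzero polynomial. We call a function $y$, transcendental over $k$, an \emph{$r$-coordinate} for $f$ if $D$ preserves the ring
\[
\Sr(r,y)=\C[\rho,y,\bar y],\qquad \bar y=r/y .
\]
This says that $D$ is a regular vector field on the surface $y\bar y=r(\rho)$. The next lemma lists all such fields.

\begin{lemma}[Normal form]\label{lem:normal}
A transcendental function $y$ is an $r$-coordinate if and only if
\begin{equation}\label{eq:normal}
f=f_0+f_++f_-,\qquad \frac{Dy}{y}=h+\frac{\dot r}{r}f_-,
\end{equation}
with $f_0\in\pi_r\C[\rho]$, $f_+\in y\,\C[\rho,y]$, $f_-\in\bar y\,\C[\rho,\bar y]$ and $h\in\Sr(r,y)$. An $r$-coordinate is also an $r_1$-coordinate for every divisor $r_1$ of $r$.
\end{lemma}

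\begin{proof}
The ring $\Sr=\Sr(r,y)$ consists of the finite sums $\sum a_ny^n$ with $a_n\in\C[\rho]$ and $a_{-n}\in r^n\C[\rho]$ for $n\ge0$. Thus $D\rho\in\Sr$ means that $f$ decomposes as stated, except that $f_0$ is so far an arbitrary polynomial. Define $h$ by \eqref{eq:normal}. Then
\[
Dy=yh+\dot r\,\frac{f_-}{\bar y},\qquad
D\bar y=\dot r\,\frac{f_+}{y}-\bar y\Bigl(h-\frac{\dot r}{r}f_0\Bigr).
\]
Hence $D$ preserves $\Sr$ exactly when $yh\in\Sr$ and $\bar y(h-f_0\dot r/r)\in\Sr$. These conditions hold if $h\in\Sr$ and $\pi_r\mid f_0$.

Conversely, suppose they hold and write $h=\sum h_ny^n$. The first gives $h_n\in\C[\rho]$ for $n\ge0$. The second gives $h_{-n}\in r^n\C[\rho]$ for $n\ge1$, and $h_0-f_0\dot r/r\in\C[\rho]$. Therefore $h\in\Sr$ and $\pi_r\mid f_0$.

If $r=r_1r_2$, then $\bar y=r_2\cdot(r_1/y)$, so both $h$ and $(\dot r_2/r_2)f_-$ lie in $\Sr(r_1,y)$. Using their sum in place of $h$ gives \eqref{eq:normal} for $r_1$.
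\end{proof}

\begin{theorem}[Polynomial realisations]\label{thm:poly}
Let $r$ be the polynomial \eqref{eq:r} of a generic power line. Then $f$ has a polynomial realisation on that line if and only if it has an $r$-coordinate. The condition is necessary on every power line.
\end{theorem}

\begin{proof}
For a polynomial realisation, Theorem~\ref{thm:ham}(ii) shows that $-\sum_j\beta_jF\partial_j$ preserves $\A$. On the line this derivation becomes $D$, and $\A$ becomes $\Sr(r,y)$ with $y=\sigma(\gamma-\beta\rho)$. The function $y$ is transcendental because $f\in k(y)$.

For the converse we must extend $y$ and $f$ off the line. Composing them with $\rho(x)$ generally creates poles, because $r(\rho(x))$ is not divisible by $x^\alpha$. We use instead a retraction onto the line that sends each hyperplane $x_j=0$ to the point $\rho=c_j$. For $N\ge2$, put $\xi_j=x_j/\beta_j$ and
\begin{equation}\label{eq:phi}
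\ell_j=\prod_{i\ne j}\frac{\xi_i}{\xi_i-\xi_j},\qquad
\phi=\sum_jc_j\ell_j,\qquad
\Delta=\prod_{i<j}\frac{\xi_i-\xi_j}{c_i-c_j}.
\end{equation}
Lagrange interpolation gives $\sum\ell_j=1$ and $\sum\xi_j\ell_j=0$. On the line $c_j=\xi_j+\rho$, so $\phi=\rho$ and $\Delta=1$ there. In the ring $\mathcal O=\C[x,1/\Delta]$, the element
\[
\phi-c_j=\sum_{i\ne j}(c_i-c_j)\ell_i
\]
is divisible by $x_j$. For $N=1$ the same properties hold with $\phi=\rho$ and $\Delta=1$. In all cases $r(\phi)=x^\alpha E$, where $E\in\mathcal O$ equals $1$ on the line.

Choose $x^0$ to be a general point of the line. Write $g^*=g\circ\phi$ for a function $g$ of $\rho$, and set $\sigma=y^*$. Then $\bar y^*=E\tau$. With $\A'=\A[1/\Delta]$, the data in \eqref{eq:normal} satisfy
\[
h^*\in\A',\qquad f_+^*\in\sigma\A',\qquad f_-^*\in E\tau\A',\qquad f_0^*\in x_j\mathcal O\quad\text{for every }j.
\]
Since $(\dot r/r)^*\partial_j\phi=\alpha_j/x_j+\partial_jE/E$, the chain rule and \eqref{eq:normal} give
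\[
f^*\partial_j\log\sigma=\frac{\alpha_jf_-^*}{x_j}+b_j,\qquad
b_j=h^*\partial_j\phi+\frac{f_-^*}{E}\,\partial_jE\in\A' .
\]
Subtracting this from $\alpha_jf^*/x_j$ gives
\[
f^*\partial_j\log\tau=\frac{\alpha_jf_+^*}{x_j}+\frac{\alpha_jf_0^*}{x_j}-b_j .
\]
Thus $f^*$ satisfies \eqref{eq:crit} with $\A'$ in place of $\A$. For a large integer $M$, the function $F=\Delta^Mf^*$ satisfies \eqref{eq:crit} itself. It restricts to $f$ on the line, where $\Delta=1$. Lemma~\ref{lem:graph} and Theorem~\ref{thm:ham}(ii) complete the proof.
\end{proof}

\begin{corollary}[One pair suffices]\label{cor:one}
If $f$ has a polynomial realisation on some power line, then each translate $f(\rho+c_j)$ has a polynomial realisation with $N=1$ and $\beta_1=1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:normal}, an $r$-coordinate is a $(c_j-\rho)$-coordinate. Translate and apply Theorem~\ref{thm:poly} with $r=-\rho$.
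\end{proof}

For example, if $\dot f$ is a polynomial in $\rho$ and $f$, then $y=f$ satisfies \eqref{eq:normal} for every $r$. In particular, the logarithmic derivative of the Airy function, for which $\dot f=\rho-f^2$, has polynomial realisations for all $N$ and $\beta$.

\subsection{Testing a prescribed equation}

Suppose that $K_f=k(y)$. Its places over $k$ are the place $y=\infty$, of degree one, and the finite places given by the irreducible polynomials in $k[y]$, with their usual degrees. Call a place \emph{polar} if $D$ does not preserve its valuation ring. Call it \emph{invariant} if $D$ preserves both that ring and its maximal ideal. Every pole of $f=D\rho$ is polar, and a finite place is polar exactly when $f$ or $Dy$ has a pole there.

\begin{theorem}[Polar places]\label{thm:places}
Let $K_f=k(y)$.
\begin{enumerate}
\item[(i)] On any given power line, $gf$ has a polynomial realisation for some nonzero $g\in\C[\rho]$ if and only if there are at most two polar places, each of degree one.
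\item[(ii)] Suppose that the polar places are $y=0$ and $y=\infty$. If $f$ has an $r$-coordinate, then it has one of the form $y/e$ with $e\in k$.
\item[(iii)] Suppose that $y=\infty$ is the only polar place and that no place is invariant. If $f$ has an $r$-coordinate, then it has one of the form $(y-a)/b$ with $a,b\in k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w$ be an $r$-coordinate. Then $k(w)$ is a finite extension of $K_f$, and $D$ preserves $k[w,1/w]$. It therefore preserves the valuation ring of each place of $k(w)$ other than $w=0,\infty$, and also the intersection of that ring with $K_f$. Hence only $w=0$ and $w=\infty$ can lie above polar places.

(i) Replacing $f$ by $gf$ changes neither the field nor its polar places. Necessity now follows from Theorem~\ref{thm:poly} and the preceding paragraph. For sufficiency, change the generator so that the polar places are among $y=0,\infty$. Then $g_0f$ and $g_0Dy/y$ lie in $\C[\rho,y,1/y]$ for some nonzero $g_0\in\C[\rho]$. Take $\sigma=y(\rho(x))$ and $F=x^{M\alpha}(g_0f)(\rho(x))$. Since $x^\alpha/\sigma=\tau$, condition \eqref{eq:crit} holds for large $M$. This realises $gf$ with $g=r^Mg_0$.

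(ii) The zeros and poles of $y$ in $k(w)$ are among $w=0,\infty$, so $y=ew^n$ with $e\in k$ and $n\ne0$. Replacing $w$ by $r/w$ if necessary, we may assume $n>0$. The ring
\[
\Sr(r^n,w^n)=\Sr(r,w)\cap K_f
\]
is preserved by $D$. Thus $w^n=y/e$ is an $r^n$-coordinate, and hence an $r$-coordinate by Lemma~\ref{lem:normal}.

(iii) Here $y\in k[w,1/w]$. Suppose that $\partial y/\partial w$ vanishes at a place other than $w=0,\infty$. The extension is ramified there, so a uniformiser of the place below has the form $p=\epsilon q^d$, where $d\ge2$, $q$ is a uniformiser above, and $\epsilon$ is a unit. Then $Dp$ vanishes at this place, which makes the place below invariant. This is excluded, so $\partial y/\partial w$ is a monomial and $y=a+bw^n$. The argument in (ii) now applies to $(y-a)/b$.
\end{proof}

\section{Log-augmented polynomial systems}
\label{sec:log}

Let $L\notin k$ satisfy $\dot L\in k$. The basic example is $L=\log R_3$ with $R_3\in k$ nonconstant.

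If $L$ is algebraic over a field $K\supset k$ closed under $d/d\rho$, then $L\in K$. Indeed, differentiating its minimal equation $L^n+a_1L^{n-1}+\dots=0$ gives an equation of lower degree, whose coefficient $n\dot L+\dot a_1$ must vanish. So $nL+a_1$ is constant. In particular, $L$ is transcendental over $k$.

\begin{theorem}[Admissible logarithmic degrees]\label{thm:logdeg}
Let $f^2=G(L)$ or $f^2=G(1/L)$, where $G\in k[X]$ is squarefree of degree $n\ge1$. Then $f$ has a rational realisation if and only if $n\le2$. In particular, for nonzero $R_1,R_2\in k$ and a nonzero integer $m$, the equation
\[
\rho'^2=R_1+R_2L^m
\]
has a rational realisation if and only if $|m|\le2$.
\end{theorem}

\begin{proof}
The function $L$ is algebraic over $K_f$, so $K_f=k(L,f)$. This is the function field of $Y^2=G(X)$, which has genus $\lfloor(n-1)/2\rfloor$. Apply Theorem~\ref{thm:rat}.
\end{proof}

For $f^2=G(L)$ only two cases remain. After adding a rational function to $L$, they are $f^2=R\Lambda$ and $f^2=R+B\Lambda^2$. Here $R,B\in k$ are nonzero, $\Lambda\notin k$, and we write $\mu=\dot\Lambda\in k$.

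\subsection{First powers of the logarithm}

We state the criterion for squarefree $r$, that is, for equal weights on a generic line. By Corollary~\ref{cor:one}, this also decides whether some translate of $f$ has a polynomial realisation for any weights at all.

\begin{theorem}\label{thm:log1}
Let $f^2=R\Lambda$, put $J=R\mu$, and let $r$ be squarefree. Then $f$ has a polynomial realisation on the power line if and only if the following hold at every $c\in\C$, where $n=\ord_cR$.
\begin{enumerate}
\item[(a)] If $r(c)\ne0$ and $n=0$, then $J$ is regular at $c$.
\item[(b)] If $r(c)\ne0$ and $n\ne0$, then either $J$ vanishes at $c$, or $n\ge1$ and $\mu$ has a pole of order $n+1$ at $c$ with zero residue.
\item[(c)] If $r(c)=0$, then $J$ vanishes at $c$, to order at least two when $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $K_f=k(f)$ and
\[
Df=\frac{\dot R}{2R}f^2+\frac J2,
\]
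so $f=\infty$ is the only polar place. Suppose that a finite place were invariant, and denote residue classes by brackets. Its residue field is finite over $k$, so $D$ would induce the derivation $[f]\,d/d\rho$ on it. The case $[f]=0$ is impossible because $J\ne0$. Otherwise $D\Lambda=\mu f$ shows that $[\Lambda]$ is an algebraic primitive of $\mu$. Its normalised trace is a rational primitive, contrary to $\Lambda\notin k$.

By Theorems~\ref{thm:poly} and~\ref{thm:places}(iii), it suffices to test $y=(f-a)/b$ with $a,b\in k$. Substitution gives
\[
Dy=\Bigl(\frac{\dot Rb}{2R}-\dot b\Bigr)y^2
+\Bigl(a\frac{\dot R}{R}-a\frac{\dot b}{b}-\dot a\Bigr)y
+\frac{J-J_a}{2b},\qquad
J_a=R\,\frac{d}{d\rho}\frac{a^2}{R}.
\]
By Lemma~\ref{lem:normal}, $y$ is an $r$-coordinate exactly when $a,b$ and the first two coefficients are polynomials, while $a$ and the last term lie in $r\C[\rho]$. With $e=\ord_cb\ge0$ and $\ell=\ord_cr$, the conditions on the polynomials $a,b$ at $c$ are
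\begin{equation}\label{eq:local}
e\ge1\text{ if }n\ne0,\qquad (n-e)a(c)=0,\qquad \ell\,a(c)=0,\qquad \ord_c(J-J_a)\ge e+\ell .
\end{equation}

In case (a), $J_a$ is regular, so $J$ must be regular. Conversely, $e=0$ and any $a$ then satisfy \eqref{eq:local}.

In case (b), suppose first that $a(c)=0$. Then $J_a$ vanishes at $c$, so $J$ must vanish. Conversely, if $J(c)=0$ we may take $a=0$ and $e=1$. If instead $a(c)\ne0$, then $e=n\ge1$, and the last condition says that $\mu-\frac{d}{d\rho}(a^2/R)$ is regular. This forces a pole of order $n+1$ with zero residue. Conversely, such a $\mu$ has a local meromorphic primitive $\Lambda_c$ with a pole of order $n$, and $a=\sqrt{R\Lambda_c}$, $e=n$ satisfy \eqref{eq:local}.

In case (c), $a(c)=0$ and
\[
J_a=(2-n)\,\dot a(c)^2(\rho-c)+O\bigl((\rho-c)^2\bigr).
\]
For $n=0$ the weakest choice is $e=0$, which requires exactly $J(c)=0$. For $n\ne0$ it is $e=1$, which requires $J\equiv J_a$ modulo $(\rho-c)^2$. This is solvable for $\dot a(c)$ exactly under the stated condition.

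Only the finitely many points of types (b) and (c) constrain $a$ and $b$, through a finite jet of $a$ and the order of $b$. Polynomial interpolation combines the local choices.
\end{proof}

As shown in \cite{H}, a polynomial system of Sergyeyev \cite{Serg} reduces to
\[
\rho'^2=6(\kappa-2\rho)^2\Lambda,\qquad \Lambda=\text{const}-2\rho-\kappa\log(\kappa-2\rho),\qquad\kappa\ne0 .
\]
Here $J=24\rho(\kappa-2\rho)$, and the criterion holds for $r=-\rho$. Taking $a=0$ and $b=\kappa-2\rho$ gives the quadratic one-pair system
\[
u'=-12uv,\qquad v'=12v^2-2uv-\kappa,
\]
which has $\rho'=(\kappa-2\rho)u$ and realises the equation on the level $u^2=6\Lambda$.

The Lambert example $\rho'^2=4\rho^2(\kappa\rho-\log\rho)/(\kappa\rho-1)^2$ of \cite{H} has $J=4\rho/(\kappa\rho-1)$. It fails the criterion at $c=1/\kappa$, so it has no polynomial realisation for any weights. The equation $\rho'^2=\rho^2\log\rho$ has $J=\rho$, so (c) fails at every possible root of $r$. It therefore has no polynomial realisation either, although it follows from the polynomial system $\rho'=\rho y$, $y'=1/2$.

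\subsection{Squares of the logarithm}

\begin{theorem}\label{thm:log2}
Let $f^2=R+B\Lambda^2$. On a generic power line, $f$ has a polynomial realisation if and only if
\begin{equation}\label{eq:log2}
B=b^2\text{ with }b\in k,\qquad b\mu\in\C[\rho],\qquad R\in r\,\pi_b^2\,\C[\rho].
\end{equation}
These conditions are necessary on every power line.
\end{theorem}

\begin{proof}
A place above $\Lambda=\infty$ is a pole of $f$, and the residue class of $f/\Lambda$ there is a square root of $B$. Theorem~\ref{thm:places}(i) therefore forces $B=b^2$, which we now assume.

For nonzero $e_1\in k$, put $e_2=R/(b^2re_1)$ and $y=(f/b+\Lambda)/e_1$. Then
\[
2f=b(e_1y+e_2\bar y),\qquad 2\Lambda=e_1y-e_2\bar y,
\]
so $K_f=k(y)$. Differentiating the second identity and multiplying by $b/2$ gives
\begin{equation}\label{eq:log2D}
\frac{Dy}{y}=b\mu-\frac{b\dot e_1}{2}\,y+\frac{b\dot e_2}{2}\,\bar y+\frac{\dot r}{r}\cdot\frac{be_2\bar y}{2}.
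\end{equation}
The polar places are thus $y=0,\infty$. By Theorem~\ref{thm:places}(ii), an $r$-coordinate exists exactly when $y$ is one for some $e_1$.

By Lemma~\ref{lem:normal}, this means that $b\mu$, $p_i=be_i$ and $b\dot e_i=\dot p_i-p_i\dot b/b$ are polynomials for $i=1,2$. For a polynomial $p_i$, the last condition is $\pi_b\mid p_i$. The only relation between $p_1$ and $p_2$ is $R=rp_1p_2$, so they can be chosen exactly when $R\in r\pi_b^2\C[\rho]$. Theorem~\ref{thm:poly} completes the proof.
\end{proof}

In contrast with the algebraic case, the number of modes is now bounded:
\[
N\le\sum_j\alpha_j\le\deg R-2\deg\pi_b .
\]
The Lotka--Volterra reduction in \cite{H} has $b=\rho$, $R=4\rho^3$ and $r=-\rho$. The two-mode logarithmic example there has $b$ linear and $R=-4b^2r$. In both cases $b\mu$ is constant, and \eqref{eq:log2} holds.

Now consider the logarithmically deformed Weierstrass equation of \cite{H},
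\begin{equation}\label{eq:W}
\rho'^2=a_0(\rho-a_1)(\rho-a_2)(\rho-a_3)+a_5\rho^2\log^2\rho,\qquad a_0a_5\ne0 .
\end{equation}
By Theorem~\ref{thm:log2}, it has a polynomial realisation after an affine change of $\rho$ if and only if at least two of $a_1,a_2,a_3$ vanish, and then necessarily $N=1$. For the parity-time-symmetric dimer of \cite{RKEC}, the reduction in \cite{H} is
\[
w'^2=-\tfrac12w(w-8)(w-2C^2)+4\kappa^2w^2\log^2(w/A),
\]
with $w$ affine in $\rho$. If $\kappa C\ne0$, the cubic has a simple zero at $w=0$. The dimer is polynomial in its physical variables, but no Kummer-type Hamiltonian with this scalar equation has polynomial mode equations.

\section{The modular \texorpdfstring{$\lambda$}{lambda} and inverse spherical Bessel equations}
\label{sec:special}

Both equations are realised in \cite{H} with transcendental mode equations. Our criteria distinguish them.

\begin{corollary}
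On every power line, the following hold.
\begin{enumerate}
\item[(i)] The equation $\lambda'=(4i/\pi)\lambda(1-\lambda)K(\lambda)^2$ of the modular function, where $K$ is the complete elliptic integral of the first kind and $\rho$ is a nonconstant affine function of $\lambda$, has no rational realisation.
\item[(ii)] The equation
\[
\rho'=\frac{\rho^3}{(\rho^2-2)\sin\rho+2\rho\cos\rho}
\]
of the inverse spherical Bessel function $j_1^{-1}$ has a rational realisation. It has no polynomial realisation, even after its right-hand side is multiplied by a nonzero polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Otherwise, by Theorem~\ref{thm:rat} (or trivially if $f$ were algebraic), $\C(\lambda,\lambda',\lambda'')$ would have transcendence degree at most two. The modular invariant $j$ is rational in $\lambda$, so this field contains $j,j',j''$. These three functions are algebraically independent over $\C$ by Mahler's theorem \cite{Mahler}.

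(ii) With $y=e^{i\rho}$,
\[
\frac1f=a_+y+\frac{a_-}{y},\qquad a_\pm=\pm\frac{\rho^2\pm2i\rho-2}{2i\rho^3}.
\]
The two summands have nonzero Wronskian, so $y$ is a $k$-linear combination of $1/f$ and its derivative. Hence $K_f=k(y)$ and Theorem~\ref{thm:rat} applies. The function $-a_-/a_+$ has simple zeros at $i\pm1$, so it is not a square in $k$. Thus $a_+y^2+a_-$ defines a polar place of degree two, and Theorem~\ref{thm:places}(i) excludes polynomial realisations.
\end{proof}

\section{Discussion}

Up to local canonical transformations preserving the powers, a Kummer-type system on a regular level is determined by $F$. Requiring polynomial mode equations imposes no restriction on an algebraic generating equation. For a transcendental one it imposes three successive restrictions: genus zero, at most two polar places of degree one, and regularity at the finite values of $\rho$. The modular, Bessel and Lambert examples fail at the first, second and third of these respectively.

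Some cases remain outside our results. If two of the roots $c_j$ coincide, the retraction \eqref{eq:phi} degenerates, and Theorem~\ref{thm:poly} gives only a necessary condition on that line. If there is one polar place and also an invariant place, Theorem~\ref{thm:poly} still applies, but we have not shown that an $r$-coordinate can be found inside $K_f$. We have made the polynomial criterion explicit only for positive logarithmic exponents. Finally, the modes are independent complex variables throughout. Imposing the physical restriction that $v_j$ be the complex conjugate of $u_j$ may give further conditions on $f$.

\end{document}
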